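\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,hyperref}

\newcommand{\X}{\mathcal{X}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Convergence of combinatorial Markov processes]{The convergence to equilibrium of combinatorial Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-run behavior of an exchangeable Feller process on a Fra\"iss\'e space of arity $k$ is controlled by its restriction to $2k$ points.
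If this one finite chain is ergodic, then so is the restriction to any number $n$ of points, and the spectral gap shrinks by a factor of at most $2^{k-1}$.
Neither reversibility nor higher amalgamation is assumed.
The mixing time is at most a constant times $\log n+\log s(n)$, where $s(n)$ counts the ways of adding an $n$th point to a structure.
It is therefore $O(\log n)$ on partitions, orders, trees, and every other space without the independence property, and $O(n)$ on graphs.
The number $2k$ is optimal, the factor $2^{k-1}$ is optimal for $k\leq2$ and within $O(\sqrt k)$ of optimal for all $k$, and on graphs the mixing bound is attained together with its leading constant.
We deduce a total variation cutoff, for almost all $n$, for dissociated processes on spaces without the independence property.
\end{abstract}

\maketitle

\section{Introduction}\label{section:introduction}

Large random systems often relax at a rate that can be read off from very few of their particles.
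The riffle shuffle has second eigenvalue $1/2$ whatever the size $n$ of the deck, and it mixes after about $\frac32\log_2n$ steps \cite{BD}.
Aldous's conjecture, proved by Caputo, Liggett and Richthammer \cite{CLR}, says that one particle determines the spectral gap of the interchange process.
Recently Caputo, Quattropani and Sau \cite{CQS}, following \cite{KQS}, showed that two particles determine the gap of the Kipnis--Marchioro--Presutti (KMP) model and of many other stochastic exchange models, reversible or not.

The riffle shuffle, run backwards, and the labeled KMP particles have two symmetries in common.
Their dynamics ignore the names of the points, and each subset of points evolves as a Markov process in its own right.
The same is true of fragmentation-coalescence processes on partitions \cite{Berestycki}, cut-and-paste processes on colorings \cite{CraneCP}, and rewiring processes on graphs \cite{CraneGraphs}.
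Crane and Towsner \cite{CT} brought such examples together as \emph{exchangeable Feller processes on Fra\"iss\'e spaces} and asked how much of their behavior is forced by the two symmetries alone.
Their theorems describe the transitions, by iterated random functions in general and by a L\'evy--It\^o--Khintchine formula under an additional amalgamation hypothesis.
Here we take up the same question for the approach to equilibrium.

As far as we know, results covering essentially arbitrary dynamics have been available only for colorings, where all relations are unary.
Crane and Lalley \cite{CL} proved that such chains mix in $O(\log n)$ steps under a mild condition, and the labeled KMP particles of \cite{CQS} also belong to this case.
Colorings are special because the points move independently once a sequence of random stochastic matrices is given.
The edges of a graph interact through shared vertices, and the behavior changes.
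There are ergodic chains on graphs that need order $n$ steps to mix (Theorem \ref{thm:optimal}), so no argument that couples edges one at a time at a fixed rate can treat them all.
On a general Fra\"iss\'e space it may not even be possible to alter one relation while leaving the others fixed.

Our main theorems show that a bounded number of points nevertheless controls the whole process.
If all relations have arity at most $k$ and $\gamma_n$ is the spectral gap on $n$ points, then
\[2^{1-k}\gamma_{2k}\leq\gamma_n\leq\gamma_{2k}\qquad\text{for all }n\geq2k.\]
For a process on graphs, partitions, or orders, a computation on four points thus decides ergodicity at every size and gives every gap to within a factor of two.
For $k=1$ the display is a two-particle identity of the kind proved in \cite{CQS}, and the new content lies in $k\geq2$.
There an identity is impossible: the gap can fall by a factor $\binom{k}{\lfloor k/2\rfloor}$ on the addition of one point to an arbitrarily large system.

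Mixing times, unlike gaps, depend on the state space.
We bound them by the logarithm of the number of types over a finite set.
The relevant property from model theory is then the independence property, and not the higher amalgamation that governs the representation in \cite{CT}.
Partitions and orders lack higher amalgamation, yet every ergodic process on them mixes in logarithmic time.
Graphs have higher amalgamation, and they admit slow processes.

The proof replaces the initial structure one point at a time and estimates each replacement by cloning the point and applying the Cauchy--Schwarz inequality.
Doubling variables in this way is the classical device behind Weyl's inequality, quasirandomness \cite{CGW,Gowers}, and multiparty communication bounds \cite{BNS}.
Viola \cite{Viola} combines it with an induction that spends fresh randomness at each level, which is close in spirit to our use of time.
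The usual form of the method compares arbitrary patterns of relations on the doubled points, and in a Fra\"iss\'e space most such patterns may be forbidden.
We avoid them by carrying the doubled points along as a bounded set of roots, whose initial state is forgotten because the roots themselves form a Markov chain.

\subsection{Outline}
Section \ref{section:preliminaries} fixes the setting and Section \ref{section:summary} states the results.
Section \ref{section:clones} contains the consequences of amalgamation that we need.
The central estimate is proved in Section \ref{section:discrete}, and Section \ref{section:general} derives the bounds on gaps and mixing times from it.
Section \ref{section:cutoff} concerns cutoff, and Section \ref{section:optimal} constructs the extremal examples.

\section{Preliminaries}\label{section:preliminaries}

\subsection{Fra\"iss\'e spaces}
Fix a finite relational signature whose relations have arity at most $k$, where $k\geq1$.
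A structure is then determined by its restrictions to sets of at most $k$ points.
If $x$ is a structure with domain $T$ and $\phi:S\to T$ is injective, $x^\phi$ denotes the structure on $S$ obtained by pulling back the relations of $x$.
When $\phi$ is an inclusion we write $x|_S$.

\begin{definition}[Fra\"iss\'e space]\label{defn:Fraisse}
A \emph{Fra\"iss\'e space of arity $k$} assigns to each finite set $S$ a nonempty set $\X_S$ of structures with domain $S$, subject to two conditions.
\begin{itemize}
\item[(i)] If $x\in\X_T$ and $\phi:S\to T$ is injective, then $x^\phi\in\X_S$.
\item[(ii)] If $x\in\X_S$ and $y\in\X_T$ agree on $S\cap T$, which may be empty, then some $w\in\X_{S\cup T}$ has $w|_S=x$ and $w|_T=y$.
\end{itemize}
We call $w$ an \emph{amalgam} of $x$ and $y$.
We write $\X_{\Nb}$ for the set of structures on $\Nb$ whose finite restrictions lie in the sets $\X_S$.
\end{definition}

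These conditions express the hereditary, joint embedding, and disjoint amalgamation properties assumed in \cite{CT}.

\begin{definition}[Type function]
With $[n]:=\{1,\ldots,n\}$, the \emph{type function} of the space is
\[s(n):=\max_{x\in\X_{[n-1]}}\#\{y\in\X_{[n]}:\ y|_{[n-1]}=x\}.\]
The space is \emph{NIP} if $s(n)$ is bounded by a polynomial in $n$.
\end{definition}

The last condition is the usual type-counting form of the statement that the Fra\"iss\'e limit does not have the independence property; see \cite{Simon}.
We use only the definition.
Since $O(n^{k-1})$ tuples involve a given point, we always have $\log s(n)=O(n^{k-1})$.

\begin{example}[Common spaces]\leavevmode
\begin{itemize}
\item \textbf{Colorings} with $q$ colors have $k=1$ and $s(n)=q$.
\item \textbf{Partitions} and \textbf{total orders} have $k=2$ and $s(n)=n$.
\item \textbf{Permutations}, viewed as pairs of total orders, have $k=2$ and $s(n)=n^2$.
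\item \textbf{Rooted binary trees}, viewed as ternary relations on their leaves, have $k=3$ and $s(n)=2n-3$ for $n\geq2$.
\item \textbf{Graphs}, \textbf{triangle-free graphs}, and \textbf{tournaments} have $k=2$ and $s(n)=2^{n-1}$.
\item \textbf{$k$-uniform hypergraphs} have $s(n)=2^{\binom{n-1}{k-1}}$.
\end{itemize}
\end{example}

\subsection{Combinatorial Markov processes}
Time ranges over either $\{0,1,\ldots\}$ or $[0,\infty)$.
In the first case we speak of a \emph{chain}, and in the second all semigroups are continuous in $t$.

\begin{definition}[Exchangeable Feller process]\label{defn:process}
An \emph{exchangeable Feller process} consists of a Markov semigroup $(P_t)$ on each $\X_S$ such that, for every injection $\phi:S\to T$ and every $w\in\X_T$,
\begin{equation}\label{eq:consistent}
\fX\sim P_t(w,\cdot)\quad\Longrightarrow\quad\fX^\phi\sim P_t(w^\phi,\cdot).
\end{equation}
The semigroup on $\X_{[n]}$ is the \emph{$n$-point motion}.
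\end{definition}

By \cite[Section 4.3]{CT}, an exchangeable Markov process on $\X_{\Nb}$ has the Feller property exactly when its finite restrictions form such a family.

\begin{example}\label{ex:processes}
In an \emph{inverse riffle shuffle}, the points of a total order receive i.i.d.\ labels and are sorted by label, with ties resolved by the old order.
In a \emph{rewiring chain} on graphs, each step draws a global variable and i.i.d.\ vertex labels, and then updates each pair independently by a stochastic matrix that depends on the global variable and, symmetrically, on the two labels.
Both satisfy \eqref{eq:consistent}, as do the processes of \cite{Berestycki,CraneCP,CraneGraphs}.
\end{example}

\subsection{Rates of convergence}
For standard facts on finite chains we refer to \cite{LP}.
Put
\[\delta_n(t):=\max_{x,y\in\X_{[n]}}\|P_t(x,\cdot)-P_t(y,\cdot)\|_{TV}.\]
Writing $\osc f:=\max f-\min f$, we have, for real functions on $\X_{[n]}$,
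\begin{equation}\label{eq:osc}
\osc P_tf\leq\delta_n(t)\osc f
\qquad\text{and}\qquad
\delta_n(t)=\tfrac12\max_{|f|\leq1}\osc P_tf.
\end{equation}
The quantity $\delta_n(t)$ is nonincreasing and submultiplicative in $t$.
It is nondecreasing in $n$ by \eqref{eq:consistent}, since every structure extends to a larger domain.

\begin{definition}[Spectral gap]
The \emph{spectral gap} of the $n$-point motion is
\[\gamma_n:=\lim_{t\to\infty}-\frac1t\log\delta_n(t)=\sup_{t>0}-\frac1t\log\delta_n(t)\in[0,\infty].\]
The $n$-point motion is \emph{ergodic} if $\gamma_n>0$, and the process is \emph{ergodic} if this holds for all $n$.
\end{definition}

In discrete time, $e^{-\gamma_n}$ is the second largest modulus of an eigenvalue of $P_1$.
In continuous time, $-\gamma_n$ is the second largest real part of an eigenvalue of the generator.
Ergodicity means that $P_t(x,\cdot)$ converges to a law $\pi_n$ independent of $x$; transient states are allowed.
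In that case we set
\[d_n(t):=\max_x\|P_t(x,\cdot)-\pi_n\|_{TV},\qquad\tmix(n,\varepsilon):=\min\{t:\ d_n(t)\leq\varepsilon\}\]
for $0<\varepsilon<1$.
Both are nondecreasing in $n$, and $d_n\leq\delta_n\leq2d_n$.

\subsection{Notation}
For $S\subseteq T$ we regard a function on $\X_S$ as a function on $\X_T$ through restriction.
This preserves its range and, by \eqref{eq:consistent}, commutes with $P_t$.
Suppose $h$ is a function on $\X_{B\cup\{a\}}$, with a distinguished point $a\notin B$.
For $b\notin B$ we write $h[b]$ for the function on $\X_{B\cup\{b\}}$ in which $b$ plays the role of $a$.
Vector-valued functions take values in finite-dimensional Euclidean spaces.

\section{Summary of main theorems}\label{section:summary}

Except in Theorem \ref{thm:optimal}, we consider an arbitrary exchangeable Feller process on a Fra\"iss\'e space of arity $k$, in discrete or continuous time.

\subsection{Spectral gaps}

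\begin{theorem}\label{thm:gap}
For every $n\geq2k$,
\[2^{1-k}\gamma_{2k}\leq\gamma_n\leq\gamma_{2k}.\]
In particular, the process is ergodic if and only if its $2k$-point motion is ergodic.
\end{theorem}

\begin{cor}\label{cor:infinite}
If $\gamma_{2k}>0$, then the process on $\X_{\Nb}$ converges weakly from every initial state to a unique stationary law $\pi$.
If moreover each $n$-point motion is reversible with respect to $\pi_n$, then for all $f\in L^2(\pi)$ and $t>0$,
\[\|P_tf-\pi(f)\|_{L^2(\pi)}\leq\exp\{-2^{1-k}\gamma_{2k}t\}\,\|f-\pi(f)\|_{L^2(\pi)}.\]
\end{cor}

\subsection{Mixing times}

\begin{theorem}\label{thm:mixing}
Suppose that $\gamma_{2k}>0$.
\begin{itemize}
\item[(i)] For all $n\geq1$ and $0<\varepsilon<1$,
\[\tmix(n,\varepsilon)\leq\tmix(2k,1/8)\left\lceil2^{k-1}\log_2\frac{576\,n^2s(n)}{\varepsilon}\right\rceil.\]
\item[(ii)] If $k\geq2$ and $0<\gamma<\gamma_{2k}$, then there is a constant $K$ such that, for all $n$ and $t$,
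\[\delta_n(t)\leq Kn^2\sqrt{s(n)}\,\exp\{-2^{1-k}\gamma t\}.\]
\end{itemize}
In particular, $\tmix(n,\varepsilon)=O(\log n)$ on every NIP space, and $\tmix(n,\varepsilon)=O(n^{k-1})$ on every space of arity $k\geq2$.
\end{theorem}

This does not follow from Theorem \ref{thm:gap}, even under reversibility.
For a uniform stationary law, the standard bound through the gap gives $O(n\log n)$ on orders and $O(n^2)$ on graphs.

\subsection{Cutoff}
Call a process \emph{dissociated} if, for every $w$ and $t$, the restrictions of $\fX\sim P_t(w,\cdot)$ to disjoint sets are independent.
Inverse riffle shuffles are examples.

\begin{theorem}\label{thm:cutoff}
Suppose the space is NIP, the process is dissociated, and $0<\gamma_{2k}<\infty$.
Then $\tmix(n,\varepsilon)=\Theta(\log n)$ for each $\varepsilon$, and for $\varepsilon<1/2$,
\begin{equation}\label{eq:window}
\sum_{n\leq N}\frac{\tmix(n,\varepsilon)-\tmix(n,1-\varepsilon)}{n}=O(\log N).
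\end{equation}
Consequently there is a set of integers $n$ of logarithmic density one along which $\tmix(n,\varepsilon)/\tmix(n,1-\varepsilon)\to1$ for every $\varepsilon$.
\end{theorem}

For riffle shuffles, cutoff is known along all integers and at an explicit time \cite{BD,Sellke}.
Crane and Lalley \cite{CL} prove it for a class of chains on colorings that are not dissociated.
We do not know whether the exceptional set in Theorem \ref{thm:cutoff} can be removed.

\subsection{Optimality}

\begin{theorem}\label{thm:optimal}
Let $k\geq1$.
There are exchangeable Feller chains with each of the following properties.
\begin{itemize}
\item[(i)] The chain lives on $k$-uniform hypergraphs, its $(2k-1)$-point motion is exactly stationary after one step, and its $2k$-point motion is not ergodic.
\item[(ii)] For a prescribed $m>2k$, the chain lives on a space of arity $k$, is reversible and ergodic, and has $\gamma_m<\infty$ and $\gamma_{m-1}\geq\binom{k}{\lfloor k/2\rfloor}\gamma_m$.
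\item[(iii)] For $k\geq2$, the chain lives on $k$-uniform hypergraphs, is ergodic, and has $\tmix(n,\varepsilon)=\Theta(n^{k-1})$.
When $k=2$, it has $\tmix(n,\varepsilon)\sim\gamma_4^{-1}\log s(n)$, which matches the bound given by Theorem \ref{thm:mixing}(ii).
\end{itemize}
\end{theorem}

The largest possible ratio $\gamma_{2k}/\gamma_n$ therefore lies between $\binom{k}{\lfloor k/2\rfloor}$ and $2^{k-1}$.
These numbers coincide for $k\leq2$ and differ by a factor $O(\sqrt k)$ in general.
We have not determined the exact value for $k\geq3$.

\section{Hybrids and clones}\label{section:clones}

\subsection{Changing one point}

\begin{definition}[Influence]
For $f:\X_S\to\mathbb{R}$ and $a\in S$, the \emph{influence of $a$ on $f$} is
\[I_a(f):=\max\{|f(x)-f(y)|:\ x,y\in\X_S\text{ agree on }S\setminus\{a\}\}.\]
\end{definition}

\begin{lemma}\label{lemma:hybrid}
Let $C$ and $A$ be disjoint and let $x,y\in\X_{C\cup A}$ agree on $C$.
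Then $|f(x)-f(y)|\leq\sum_{a\in A}I_a(f)$ for every $f:\X_{C\cup A}\to\mathbb{R}$.
\end{lemma}

\begin{proof}
Write $A=\{a_1,\ldots,a_m\}$ and take new points $a_1',\ldots,a_m'$.
Let $w$ be an amalgam of $x$ with the copy of $y$ in which each $a_l$ is renamed $a_l'$.
Let $\phi_i$ be the injection on $C\cup A$ that sends $a_l$ to $a_l'$ for $l\leq i$ and fixes all other points.
Then $w^{\phi_0}=x$ and $w^{\phi_m}=y$, while $w^{\phi_{i-1}}$ and $w^{\phi_i}$ agree off $a_i$.
\end{proof}

Suppose that $x,y\in\X_S$ agree off $a$, and let $a'\notin S$.
A \emph{splice} of $x$ and $y$ is an amalgam $w\in\X_{S\cup\{a'\}}$ of $x$ with the copy of $y$ in which $a$ is renamed $a'$.
By \eqref{eq:consistent}, every $f:\X_S\to\mathbb{R}$ satisfies
\begin{equation}\label{eq:splice}
P_tf(x)-P_tf(y)=P_t\big(f[a]-f[a']\big)(w).
\end{equation}

\subsection{Doubling}
Let $w\in\X_{B\cup\{a,a'\}}$ and $m\geq1$.
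Amalgamating $m$ copies of $w$ over $B$, one after another, produces a structure on $B\cup\{a_1,a_1',\ldots,a_m,a_m'\}$ whose restriction to each $B\cup\{a_i,a_i'\}$ is $w$ with $(a,a')$ renamed $(a_i,a_i')$.
We call this \emph{cloning $(a,a')$ over $B$}.
We have no control over the relations among different clones, and the next lemma requires none.

\begin{definition}[Double]
The \emph{double} of a vector-valued function $h$ on $\X_{B\cup\{a\}}$ is the real function
\[h^{(2)}:=\langle h[\alpha],h[\beta]\rangle\quad\text{on }\X_{B\cup\{\alpha,\beta\}},\]
where $\alpha,\beta$ are two distinct new points.
\end{definition}

\begin{lemma}\label{lemma:variance}
Let $h$ be a vector-valued function on $\X_{B\cup\{a\}}$ with $\|h\|\leq1$.
Let $W$ contain $B$ and $2m$ further distinct points $a_1,a_1',\ldots,a_m,a_m'$, and put
\[U:=\frac1m\sum_{i=1}^m\big(h[a_i]-h[a_i']\big).\]
Then for every $w\in\X_W$ and $\fX\sim P_t(w,\cdot)$,
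\[\Eb\|U(\fX)\|^2\leq2\osc P_th^{(2)}+4/m.\]
\end{lemma}

\begin{proof}
For distinct $b,b'\in W\setminus B$, condition \eqref{eq:consistent} shows that $\Eb\langle h[b],h[b']\rangle(\fX)$ is one of the values of the function $P_th^{(2)}$.
Expand $m^2\Eb\|U(\fX)\|^2$ as a sum over pairs $(i,l)$.
A term with $i\neq l$ is a sum of two such values minus two others, so it is at most $2\osc P_th^{(2)}$.
Each of the $m$ terms with $i=l$ is at most $4$.
\end{proof}

\begin{lemma}\label{lemma:doubling}
Let $f=\langle g,h\rangle$, where $g$ is a function on $\X_B$ with $\|g\|\leq\Gamma$ and $h$ is a function on $\X_{B\cup\{a\}}$ with $\|h\|\leq1$.
Then
\[I_a(P_tf)\leq\Gamma\,\big(2\osc P_th^{(2)}\big)^{1/2}.\]
\end{lemma}

\begin{proof}
Let $x,y\in\X_{B\cup\{a\}}$ agree on $B$.
Splice them, clone $(a,a')$ over $B$, and run the process from the resulting structure to obtain $\fX$ at time $t$.
By \eqref{eq:consistent} and \eqref{eq:splice}, for each $i\leq m$,
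\[P_tf(x)-P_tf(y)=\Eb\langle g,h[a_i]-h[a_i']\rangle(\fX).\]
Averaging over $i$ shows that this number equals $\Eb\langle g,U\rangle(\fX)$, whose absolute value is at most $\Gamma(\Eb\|U(\fX)\|^2)^{1/2}$.
Apply Lemma \ref{lemma:variance} and let $m\to\infty$.
\end{proof}

\section{Discrete time chains}\label{section:discrete}

In this section time is discrete, and we fix numbers $\theta$ and $\rho$ with
\begin{equation}\label{eq:standing}
\delta_{2k}(1)\leq\theta<\rho<1.
\end{equation}
Put $\kappa:=6/(\rho-\theta)$ and $\rho_j:=\rho^{1/2^{j-1}}$ for $j\geq1$, so that $\rho=\rho_1<\rho_2<\cdots<1$.
By \eqref{eq:osc},
\begin{equation}\label{eq:small}
\osc P_tf\leq\theta^t\osc f\qquad\text{for }f:\X_S\to\mathbb{R}\text{ with }|S|\leq2k.
\end{equation}
The letters $C$ and $A$ denote disjoint finite sets, with $|A|\leq n$ and $n\geq1$.
We call the points of $C$ \emph{roots}.

\subsection{Forgetting the roots}
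The first lemma shows that the influence of up to $2k$ points can be ignored, at no cost in the exponential rate.

\begin{lemma}\label{lemma:roots}
Let $|C|\leq2k$ and $\rho\leq\sigma<1$.
Suppose $f:\X_{C\cup A}\to[-M,M]$ satisfies $\sum_{a\in A}I_a(P_tf)\leq M\sigma^t$ for all $t\geq0$.
Then $\osc P_tf\leq\kappa M\sigma^t$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Fix an extension $\hat z\in\X_{C\cup A}$ of each $z\in\X_C$.
Define functions on $\X_C$ by $\psi_0:=0$ and $\psi_t(z):=P_tf(\hat z)$ for $t\geq1$.
Then
\[|P_tf-\psi_t|\leq M\sigma^t\qquad(t\geq0),\]
by hypothesis when $t=0$ and by Lemma \ref{lemma:hybrid} otherwise.
For $u\geq1$,
\[e_u:=\psi_u-P_1\psi_{u-1}=(\psi_u-P_uf)+P_1(P_{u-1}f-\psi_{u-1}).\]
The first expression shows that $e_u$ is a function on $\X_C$, and the second that $|e_u|\leq2M\sigma^{u-1}$.
Since $\psi_t=\sum_{u=1}^tP_{t-u}e_u$, inequality \eqref{eq:small} gives
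\[\osc\psi_t\leq4M\sum_{u=1}^t\theta^{t-u}\sigma^{u-1}\leq\frac{4M\sigma^t}{\sigma-\theta}.\]
Hence $\osc P_tf\leq2M\sigma^t+\osc\psi_t\leq\kappa M\sigma^t$.
\end{proof}

\subsection{Changing two points}
Each application of Lemma \ref{lemma:doubling} halves the rate of decay.
At the base of our induction we avoid this loss by cloning at two points simultaneously.

\begin{prop}\label{prop:base}
Let $|C|\leq2k-2$, $\Gamma\geq1$, and $f:\X_{C\cup A}\to[-1,1]$.
Suppose that for all distinct $a,b\in A$ we can write $f=\langle h,Gg\rangle$, where
\begin{itemize}
\item $h$ is a function on $\X_{C\cup\{a\}}$ and $g$ is a function on $\X_{C\cup\{b\}}$, both of norm at most $1$, and
\item $G$ is a matrix-valued function on $\X_{(C\cup A)\setminus\{a,b\}}$ of operator norm at most $\Gamma$.
\end{itemize}
Then $\osc P_tf\leq2\kappa^2\Gamma n^2\rho^t$ for all $t\geq0$.
\end{prop}

\begin{proof}
Fix $a\in A$ and a new point $a'$, and put $D:=f[a]-f[a']$.
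We first show that
\begin{equation}\label{eq:second}
I_b(P_tD)\leq4\Gamma\theta^t\qquad\text{for }b\in A\setminus\{a\}.
\end{equation}
Let $R:=(C\cup A)\setminus\{a,b\}$, let $x,y\in\X_{R\cup\{a,a',b\}}$ agree off $b$, and let $w\in\X_{R\cup\{a,a',b,b'\}}$ be a splice.
By \eqref{eq:splice},
\[P_tD(x)-P_tD(y)=P_t\big\langle h[a]-h[a'],\,G(g[b]-g[b'])\big\rangle(w).\]
Clone $(a,a')$ $m$ times over $R\cup\{b,b'\}$.
In the resulting structure, clone $(b,b')$ $m$ times over all the other points.
We obtain a structure $w^*$ whose restriction to $R\cup\{a_i,a_i',b_l,b_l'\}$ is a copy of $w$ for all $i,l\leq m$.
Put
\[U:=\frac1m\sum_i(h[a_i]-h[a_i']),\qquad V:=\frac1m\sum_l(g[b_l]-g[b_l']).\]
Averaging over $i$ and $l$ gives, for $\fX\sim P_t(w^*,\cdot)$,
\[|P_tD(x)-P_tD(y)|=|\Eb\langle U,GV\rangle(\fX)|\leq\Gamma\big(\Eb\|U(\fX)\|^2\,\Eb\|V(\fX)\|^2\big)^{1/2}.\]
The doubles $h^{(2)}$ and $g^{(2)}$ take values in $[-1,1]$ and involve $|C|+2\leq2k$ points.
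By Lemma \ref{lemma:variance} and \eqref{eq:small}, the right side is at most $\Gamma(4\theta^t+4/m)$.
Letting $m\to\infty$ proves \eqref{eq:second}.

Now apply Lemma \ref{lemma:roots} to $D$, with roots $C\cup\{a,a'\}$ and $M=4\Gamma n$, to get $\osc P_tD\leq4\kappa\Gamma n\rho^t$.
Exchanging $a$ and $a'$ changes the sign of $D$, and hence that of $P_tD$.
Therefore $\max|P_tD|=\frac12\osc P_tD$, and \eqref{eq:splice} yields $I_a(P_tf)\leq2\kappa\Gamma n\rho^t$.
This holds for every $a\in A$.
A second application of Lemma \ref{lemma:roots}, to $f$ with roots $C$ and $M=2\kappa\Gamma n^2$, finishes the proof.
\end{proof}

\subsection{Product tests}

\begin{definition}[Product test]
A function $f$ on $\X_{C\cup A}$ is a \emph{product test of order $j$ with roots $C$} if
\[f=\prod_{T\subseteq A,\ |T|\leq j}f_T\qquad\text{for some functions }f_T:\X_{C\cup T}\to[-1,1].\]
\end{definition}

Doubling lowers the order by one and adds two roots.
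This is the source of the number $2k$.

\begin{prop}\label{prop:product}
Let $1\leq j\leq k$ and $|C|\leq2(k-j)$.
Every product test $f$ on $\X_{C\cup A}$ of order $j$ with roots $C$ satisfies
\[\osc P_tf\leq2\kappa^2n^2\rho_j^t\qquad\text{for all }t\geq0.\]
\end{prop}

\begin{proof}
For $j=1$, apply Proposition \ref{prop:base} with $h=f_{\{a\}}$, $g=f_{\{b\}}$, $G$ the product of the remaining factors, and $\Gamma=1$.

Let $j\geq2$ and assume the result for $j-1$.
For $a\in A$, write $f=gh$, where $h$ is the product of the $f_T$ with $a\in T$ and $g$ is the product of the others.
Then $g$ does not involve $a$, and
\[h^{(2)}=\prod_{T\subseteq A\setminus\{a\},\ |T|\leq j-1}f_{T\cup\{a\}}[\alpha]\,f_{T\cup\{a\}}[\beta]\]
is a product test of order $j-1$ with roots $C\cup\{\alpha,\beta\}$.
There are at most $2(k-j+1)$ roots, so the induction hypothesis applies.
By Lemma \ref{lemma:doubling},
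\[I_a(P_tf)\leq\big(4\kappa^2n^2\rho_{j-1}^t\big)^{1/2}=2\kappa n\rho_j^t.\]
Lemma \ref{lemma:roots} with $\sigma=\rho_j$ and $M=2\kappa n^2$ completes the induction.
\end{proof}

\subsection{Total variation}
An arbitrary function is far from being a product test.
However, the event that two points have the same type over all the others is a product test, and this suffices.

\begin{theorem}\label{thm:discrete}
Under \eqref{eq:standing}, for all $n\geq1$ and $t\geq0$,
\[\delta_n(t)\leq
\begin{cases}
\kappa^2n^2s(n)\,\rho^t,&k=1,\\
\kappa\,n^2\sqrt{s(n)}\,\rho^{t/2^{k-1}},&k\geq2.
\end{cases}\]
\end{theorem}

\begin{proof}
Let $f:\X_{[n]}\to[-1,1]$.
By \eqref{eq:osc}, it is enough to bound $\osc P_tf$ by twice the stated quantity.

Suppose $k\geq2$.
Fix $a\in[n]$ and put $B:=[n]\setminus\{a\}$.
Let $(\mathbf{e}_z)$ be an orthonormal basis indexed by $z\in\X_{[n]}$, and define
\[h(z):=\mathbf{e}_z\quad(z\in\X_{[n]}),\qquad g(u):=\sum_{z:\ z|_B=u}f(z)\,\mathbf{e}_z\quad(u\in\X_B).\]
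Then $f=\langle g,h\rangle$, $\|h\|=1$, and $\|g\|\leq\sqrt{s(n)}$.
The double $h^{(2)}$ is the indicator that the restrictions to $B\cup\{\alpha\}$ and $B\cup\{\beta\}$ coincide once $\alpha$ and $\beta$ are renamed $a$.
The two restrictions always agree on $B$, and relations have arity at most $k$.
Hence they coincide if and only if they agree on $T\cup\{a\}$ for every $T\subseteq B$ with $|T|\leq k-1$.
Thus $h^{(2)}$ is a product test of order $k-1$ with the two roots $\alpha,\beta$.
Lemma \ref{lemma:doubling} and Proposition \ref{prop:product} give
\[I_a(P_tf)\leq\sqrt{s(n)}\,\big(4\kappa^2n^2\rho_{k-1}^t\big)^{1/2}=2\kappa n\sqrt{s(n)}\,\rho_k^t.\]
Summing over $a$ by Lemma \ref{lemma:hybrid}, with $C=\emptyset$, proves the claim.

Suppose $k=1$.
By amalgamation, $\X_{[n]}$ is then the set of all colorings of $[n]$ with $q=s(n)$ colors.
Given distinct $a,b$, let $h$ and $g$ be the standard basis vectors of $\mathbb{R}^q$ indexed by the colors of $a$ and $b$.
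Let $G$ be the $q\times q$ matrix of values of $f$ as these two colors vary.
Then $f=\langle h,Gg\rangle$ and $G$ has operator norm at most $q$, so Proposition \ref{prop:base} applies with $C=\emptyset$ and $\Gamma=q$.
\end{proof}

\begin{remark}
For $k\geq2$, the type function enters only through $\|g\|$.
If $f$ is the indicator of one state, then $\|g\|\leq1$, so individual transition probabilities converge with the prefactor $2\kappa n^2$ alone.
Likewise, $d_n(t)$ is attained on a subset of the support of $\pi_n$, so in bounding it one need only count extensions within that support.
For example, an ergodic chain on graphs mixes in $O(\log n)$ steps whenever its equilibrium is carried by graphs of bounded VC dimension.
\end{remark}

\section{Spectral gaps and mixing times}\label{section:general}

We return to processes in either discrete or continuous time.
For any time $\tau$, the kernels $(P_{m\tau})_{m=0,1,\ldots}$ form an exchangeable Feller chain, the \emph{$\tau$-skeleton}.

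\begin{proof}[Proof of Theorem \ref{thm:mixing}]
For (i), let $\tau:=\tmix(2k,1/8)$, so that $\delta_{2k}(\tau)\leq1/4$.
Apply Theorem \ref{thm:discrete} to the $\tau$-skeleton with $\theta=1/4$ and $\rho=1/2$.
Then $\kappa=24$, and for every $k\geq1$,
\[d_n(m\tau)\leq576\,n^2s(n)\,2^{-m/2^{k-1}}.\]
This gives (i).

Now let $k\geq1$ and $0<\gamma<\gamma_{2k}$.
By the definition of $\gamma_{2k}$, there is $\tau>0$ with $\theta:=\delta_{2k}(\tau)<\rho:=e^{-\gamma\tau}$.
Given $t$, let $m:=\lfloor t/\tau\rfloor$.
Then
\[\delta_n(t)\leq\delta_n(m\tau)\qquad\text{and}\qquad\rho^{m/2^{k-1}}\leq\rho^{-1}\exp\{-2^{1-k}\gamma t\}.\]
For $k\geq2$, Theorem \ref{thm:discrete} now gives (ii) with $K=\kappa/\rho$.
For $k=1$ it gives
\begin{equation}\label{eq:unary}
\delta_n(t)\leq\kappa^2\rho^{-1}n^2s(n)\,e^{-\gamma t}.
\end{equation}
The last assertions of the theorem follow from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
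The upper bound holds because $\delta_n(t)\geq\delta_{2k}(t)$.
The lower bound is trivial if $\gamma_{2k}=0$.
Otherwise, Theorem \ref{thm:mixing}(ii) or \eqref{eq:unary} shows that $\gamma_n\geq2^{1-k}\gamma$ for every $\gamma<\gamma_{2k}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:infinite}]
Every $n$-point motion is ergodic.
By \eqref{eq:consistent}, the limits $\pi_n$ are consistent under restriction, so they are the marginals of a law $\pi$ on $\X_{\Nb}$.
Weak convergence, stationarity, and uniqueness can all be checked on these marginals.

In the reversible case, $P_t$ is self-adjoint on $L^2(\pi_n)$.
The support of $\pi_n$ is a closed class, so the eigenvalues of $P_t$ on the orthogonal complement of the constants have modulus at most $e^{-\gamma_nt}$.
Theorem \ref{thm:gap} gives the inequality for functions of finitely many points, and these are dense in $L^2(\pi)$.
\end{proof}

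\section{Cutoff}\label{section:cutoff}

For a dissociated process, the distance to equilibrium passes from near $0$ to near $1$ when $n$ is multiplied by a constant.
The logarithmic bound of Theorem \ref{thm:mixing} turns this threshold in $n$ into a threshold in time.

\begin{lemma}\label{lemma:amplify}
If the process is ergodic and dissociated and $d_n(t)>0$, then for every integer $L\geq1$,
\[d_{Ln}(t)\geq1-\frac{2}{L\,d_n(t)^2}.\]
\end{lemma}

\begin{proof}
Choose $x\in\X_{[n]}$ and $E\subseteq\X_{[n]}$ with $P_t(x,E)-\pi_n(E)=d_n(t)$.
Let $w\in\X_{[Ln]}$ be an amalgam of copies of $x$ on $L$ disjoint blocks.
The blocks are independent under $P_t(w,\cdot)$ and, on letting time tend to infinity, under $\pi_{Ln}$.
The fraction of blocks whose structure lies in $E$ has mean $P_t(x,E)$ under the first law and $\pi_n(E)$ under the second.
Its variance is at most $1/(4L)$ under each.
Compare this fraction with the midpoint of the two means.
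By Chebyshev's inequality, each error probability is at most $1/(L\,d_n(t)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cutoff}]
Theorem \ref{thm:mixing} gives $\tmix(n,\varepsilon)=O(\log n)$.
Since $d_{2k}(t)\geq\frac12e^{-\gamma_{2k}t}$, Lemma \ref{lemma:amplify} gives, for $n\geq2k$,
\[d_n(t)\geq1-8e^{2\gamma_{2k}t}/\lfloor n/2k\rfloor.\]
Hence $\tmix(n,\varepsilon)\geq(2\gamma_{2k})^{-1}\log n-O(1)$.

Fix $\varepsilon<1/2$ and an integer $L>2\varepsilon^{-3}$.
Put $u(n):=\tmix(n,1-\varepsilon)$ and $w_\varepsilon(n):=\tmix(n,\varepsilon)-u(n)$.
By Lemma \ref{lemma:amplify}, $d_n(t)>\varepsilon$ implies $d_{Ln}(t)>1-\varepsilon$, so $\tmix(n,\varepsilon)\leq u(Ln)$.
As $u$ is nondecreasing,
\[0\leq w_\varepsilon(n)\leq u(L^{j+2})-u(L^j)\qquad\text{for }L^j\leq n<L^{j+1}.\]
The sum of $1/n$ over this range is at most $L$.
Summing over $0\leq j<J$, we find
\[\sum_{n<L^J}\frac{w_\varepsilon(n)}{n}\leq L\big(u(L^{J+1})+u(L^J)\big)=O(J),\]
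which is \eqref{eq:window}.

For $i\geq3$, let $B_i:=\{n:\ w_{1/i}(n)>\sqrt{\log n}\}$.
These sets increase with $i$, and each has logarithmic density zero by \eqref{eq:window}.
Choose $N_3<N_4<\cdots$ so that $\sum_{n\in B_i,\,n\leq N}1/n\leq(\log N)/i$ for all $N\geq N_i$.
Then $B:=\bigcup_i(B_i\cap[N_i,\infty))$ has logarithmic density zero.
For each $\varepsilon<1/2$ and all large $n\notin B$ we have $w_\varepsilon(n)\leq\sqrt{\log n}$, which is $o(\tmix(n,1-\varepsilon))$.
\end{proof}

\section{Extremal examples}\label{section:optimal}

Our examples are combinatorial L\'evy processes in the sense of \cite{CraneLevy}, with values in a prime field $\Fb_p$.
Let $\X_S$ consist of all functions from the $k$-subsets of $S$ to $\Fb_p$.
This is a Fra\"iss\'e space of arity $k$, and for $p=2$ it is the space of $k$-uniform hypergraphs.
At each step we add an independent copy of an exchangeable array $Y=(Y(T))_{|T|=k}$, so that \eqref{eq:consistent} holds and the uniform law is stationary.
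The characters of $\X_{[n]}$ form a basis of eigenfunctions, with eigenvalues
\[\lambda(c):=\Eb\exp\Big\{\frac{2\pi i}{p}\sum_Tc(T)Y(T)\Big\},\qquad c\in\X_{[n]}.\]
Thus $e^{-\gamma_n}=\max_{c\neq0}|\lambda(c)|$ for $n\geq k$.

\subsection{The number of points}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(i)]
Take $p=2$ and $Y(T):=\sum_{S\subsetneq T}\eta_S$, where the $\eta_S$, $|S|<k$, are independent uniform bits.
On any finite set, $Y$ is uniform on the span of the functions $T\mapsto\mathbf{1}\{S\subseteq T\}$, $|S|<k$.
For $k$-subsets $T,T_0$ of $[2k-1]$,
\[\mathbf{1}\{T=T_0\}=\prod_{a\in[2k-1]\setminus T_0}\big(1-\mathbf{1}\{a\in T\}\big).\]
The product has $k-1$ factors, so it lies in this span.
Hence $Y$ is uniform on $\X_{[2k-1]}$.

Now split $[2k]$ into $k$ pairs, and consider the $2^k$ sets $T$ that contain one point of each pair.
Every $S$ with $|S|<k$ lies in an even number of them.
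The sum of the state over these sets is therefore conserved, and $\gamma_{2k}=0$.
\end{proof}

\subsection{The loss in the spectral gap}
We need a rank estimate.
The relations \eqref{eq:knapsack} below are those of the knapsack functionals in \cite{Grigoriev}.
The estimate is akin to Hilbert function bounds for ideals containing products of linear forms \cite{Abedelfatah}, and we prove it directly.

\begin{lemma}\label{lemma:rank}
Let $n<m<p$ and $d\geq0$.
Let $y$ be an $\Fb_p$-valued function on $\{U\subseteq[n]:|U|\leq d\}$, not identically zero, such that
\begin{equation}\label{eq:knapsack}
\sum_{a=1}^ny(U\cup\{a\})=m\,y(U)\qquad\text{whenever }|U|<d.
\end{equation}
Then for $0\leq r\leq d$, the matrix $M_{r,d-r}(y):=(y(S\cup S'))_{|S|\leq r,\,|S'|\leq d-r}$ has rank at least $\binom dr$.
\end{lemma}

\begin{proof}
We use induction on $d$.
The claim is clear for $r\in\{0,d\}$, so let $0<r<d$.
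For $a\in[n]$ and $|U|\leq d-1$, put
\[y^a(U):=y(U\cup\{a\}),\qquad y_a(U):=y(U)-y(U\cup\{a\}).\]
Both functions satisfy \eqref{eq:knapsack} with $d-1$ in place of $d$.

There is a point $a$ for which neither is identically zero.
Otherwise, for every $a$ there is $\epsilon_a\in\{0,1\}$ with $y(U\cup\{a\})=\epsilon_ay(U)$ for all $|U|<d$.
Then \eqref{eq:knapsack} gives $(m-\sum_a\epsilon_a)y(U)=0$.
Since $0<m-\sum_a\epsilon_a<p$, the function $y$ vanishes on sets of size less than $d$, and hence everywhere, a contradiction.

Fix such a point $a$.
View the rows of $M_{r,d-r}(y)$ as functions $\varphi$ of $S'$, and let $\Lambda$ be the linear map on the row space given by
\[(\Lambda\varphi)(S'):=\varphi(S'\cup\{a\}),\qquad|S'|\leq d-r-1.\]
Its image is the row space of $M_{r,d-1-r}(y^a)$.
For $|S|\leq r-1$, row $S$ minus row $S\cup\{a\}$ is the function $S'\mapsto y_a(S\cup S')$, which vanishes when $a\in S'$.
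So the kernel of $\Lambda$ contains the row space of $M_{r-1,d-r}(y_a)$.
By induction, the rank is at least $\binom{d-1}{r}+\binom{d-1}{r-1}=\binom dr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(ii)]
Choose a prime $p>m$ and put $r:=\lfloor k/2\rfloor$.
The numbers $\beta_j:=\binom{m-j}{k-j}$, $0\leq j\leq k$, are invertible in $\Fb_p$.
Let $u_S$, $|S|\leq r$, and $v_{S'}$, $|S'|\leq k-r$, be independent and uniform in $\Fb_p$, and define
\[Y(T):=\sum_{\substack{S,S'\subseteq T\\|S|\leq r,\ |S'|\leq k-r}}\beta_{|S\cup S'|}^{-1}\,u_Sv_{S'}.\]
The chain is reversible because $Y$ and $-Y$ have the same law.
For $c\in\X_{[n]}$ and $U\subseteq[n]$ with $|U|\leq k$, put $y(U):=\beta_{|U|}^{-1}\sum_{T\supseteq U}c(T)$.
Then $\sum_Tc(T)Y(T)$ is the bilinear form in $u$ and $v$ with matrix $M:=M_{r,k-r}(y)$.
Averaging over $u$ first gives
\[\lambda(c)=\mathbb{P}\{Mv=0\}=p^{-\rank M}.\]
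As $y(T)=c(T)$ for $|T|=k$, we have $M\neq0$ whenever $c\neq0$, so the chain is ergodic.

For $|U|=j<k$, each $T\supseteq U$ contains $k-j$ points outside $U$, and $(k-j)\beta_j=(m-j)\beta_{j+1}$.
Hence $\sum_{a\notin U}y(U\cup\{a\})=(m-j)y(U)$, which is \eqref{eq:knapsack} with $d=k$.
Taking $n=m-1$, Lemma \ref{lemma:rank} gives $\gamma_{m-1}\geq\binom kr\log p$.
On the other hand, for $n=m$ and $c\equiv1$ we have $y\equiv1$ and $\rank M=1$.
Therefore $\gamma_m=\log p$.
\end{proof}

\subsection{Slow mixing}

\begin{proof}[Proof of Theorem \ref{thm:optimal}(iii)]
Take $p=2$ and $Y(T):=\prod_{a\in T}\xi_a$, where the $\xi_a$ are independent uniform bits.
For $c\neq0$, the multilinear polynomial $\sum_Tc(T)Y(T)$ is a nonconstant function of $\xi$.
So $|\lambda(c)|<1$, and the chain is ergodic.
At most $2^{nt}$ states can be reached in $t$ steps from a given one, whence $d_n(t)\geq1-2^{nt-\binom nk}$.
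Together with Theorem \ref{thm:mixing}, this gives $\tmix(n,\varepsilon)=\Theta(n^{k-1})$.

Let $k=2$.
If $c(\{a,b\})=1$, conditioning on all bits other than $\xi_a,\xi_b$ shows that $|\lambda(c)|\leq1/2$, with equality when $c$ is a single edge.
Thus $\gamma_4=\log2$ and $\gamma_4^{-1}\log s(n)=n-1$.
Theorem \ref{thm:mixing}(ii) gives $\tmix(n,\varepsilon)\leq(1+o(1))n$.

For the lower bound, start from the empty graph.
The state at time $n-j$ is the off-diagonal part of a symmetric $n\times n$ matrix over $\Fb_2$ of rank at most $n-j$.
Such a matrix is specified by a $j$-dimensional subspace of its kernel and a symmetric bilinear form on the quotient.
Counting reduced echelon forms gives at most $2^{n+j(n-j)}$ subspaces, and there are $2^{\binom{n-j+1}{2}}$ bilinear forms.
Since
\[n+j(n-j)+\binom{n-j+1}{2}=\binom n2+2n-\binom{j+1}{2},\]
the choice $j=\lceil3\sqrt n\rceil$ gives $d_n(n-j)\geq1-2^{-2n}$ for large $n$.
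Hence $\tmix(n,\varepsilon)\sim n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abedelfatah}
A.~Abedelfatah.
On the Eisenbud--Green--Harris conjecture.
\emph{Proc. Amer. Math. Soc.}, 143, 2015.

\bibitem{BNS}
L.~Babai, N.~Nisan, and M.~Szegedy.
Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs.
\emph{J. Comput. System Sci.}, 45, 1992.

\bibitem{BD}
D.~Bayer and P.~Diaconis.
Trailing the dovetail shuffle to its lair.
\emph{Ann. Appl. Probab.}, 2, 1992.

\bibitem{Berestycki}
J.~Berestycki.
Exchangeable fragmentation-coalescence processes and their equilibrium measures.
\emph{Electron. J. Probab.}, 9, 2004.

\bibitem{CLR}
P.~Caputo, T.~M. Liggett, and T.~Richthammer.
Proof of Aldous' spectral gap conjecture.
\emph{J. Amer. Math. Soc.}, 23, 2010.

\bibitem{CQS}
P.~Caputo, M.~Quattropani, and F.~Sau.
Aldous' spectral gap phenomena in stochastic exchange models.
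arXiv:2609.10450, 2026.

\bibitem{CGW}
F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson.
Quasi-random graphs.
\emph{Combinatorica}, 9, 1989.

\bibitem{CraneCP}
H.~Crane.
The cut-and-paste process.
\emph{Ann. Probab.}, 42, 2014.

\bibitem{CraneGraphs}
H.~Crane.
Exchangeable graph-valued Feller processes.
\emph{Probab. Theory Related Fields}, 168, 2017.

\bibitem{CraneLevy}
H.~Crane.
Combinatorial L\'evy processes.
\emph{Ann. Appl. Probab.}, 28, 2018.

\bibitem{CL}
H.~Crane and S.~P. Lalley.
Convergence rates of Markov chains on spaces of partitions.
\emph{Electron. J. Probab.}, 18, 2013.

\bibitem{CT}
H.~Crane and H.~Towsner.
The structure of combinatorial Markov processes.
arXiv:1603.05954, 2016.

\bibitem{Gowers}
W.~T. Gowers.
Hypergraph regularity and the multidimensional Szemer\'edi theorem.
\emph{Ann. of Math.}, 166, 2007.

\bibitem{Grigoriev}
D.~Grigoriev.
Complexity of Positivstellensatz proofs for the knapsack.
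\emph{Comput. Complexity}, 10, 2001.

\bibitem{KQS}
S.~Kim, M.~Quattropani, and F.~Sau.
Spectral gap of the KMP and other stochastic exchange models on arbitrary graphs.
arXiv:2505.02400, 2025.

\bibitem{LP}
D.~A. Levin and Y.~Peres.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, second edition, 2017.

\bibitem{Sellke}
M.~Sellke.
Cutoff for the asymmetric riffle shuffle.
\emph{Ann. Probab.}, 50, 2022.

\bibitem{Simon}
P.~Simon.
\emph{A Guide to NIP Theories}.
Cambridge University Press, 2015.

\bibitem{Viola}
E.~Viola.
The sum of $d$ small-bias generators fools polynomials of degree $d$.
\emph{Comput. Complexity}, 18, 2009.

\end{thebibliography}

\end{document}
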